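\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of the sharp Neumann bound for triangles]{A Short Proof of the Sharp Diameter Bound for the First Nonzero Neumann Eigenvalue of Geodesic Triangles in Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seto, Wei and Xia showed that the first nonzero Neumann eigenvalue of a geodesic triangle of diameter $D$ in a two-dimensional space form is at least the first positive radial Neumann eigenvalue of the disk of radius $D$. We give a short proof of their theorem, including sharpness and the equality case. We keep their Green identity but dispense with the structure theory of nodal sets, with Sturm comparison, and with the trigonometry of the triangle. All curvatures are treated at once, and the restriction on the diameter of spherical triangles turns out to be unnecessary.
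\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded connected Lipschitz domain in a Riemannian manifold, with outward unit normal $n$. The Neumann problem
\[
\Delta u+\mu u=0\ \text{ in }\Omega,\qquad \partial_n u=0\ \text{ on }\partial\Omega
\]
has eigenvalues $0=\mu_0<\mu_1\le\mu_2\le\cdots$, and
\begin{equation}\label{eq:rayleigh}
\mu_1(\Omega)=\min_{\substack{f\in H^1(\Omega)\\ f\text{ nonconstant}}}
\frac{\int_\Omega|\nabla f|^2}{\min_{c\in\RR}\int_\Omega(f-c)^2}.
\end{equation}
The minimizers of mean zero are exactly the eigenfunctions for $\mu_1(\Omega)$.

Payne and Weinberger \cite{PW60} proved that $\mu_1\ge\pi^2/D^2$ for convex Euclidean domains of diameter $D$. For the counterparts under a Ricci curvature bound, see \cite{Kro92,BQ00,AC13}. Triangles obey a better estimate. By deforming a Euclidean triangle through isosceles ones, Laugesen and Siudeja \cite{LS10} obtained the optimal bound $\mu_1>j_{1,1}^2/D^2$, where $j_{1,1}$ is the first positive zero of the Bessel function of order one. Seto, Wei and Xia \cite{SWX26} recently found the optimal bound in the simply connected surface $\MM^2_K$ of constant curvature $K$. A related estimate for non-obtuse spherical simplices of any dimension is due to Edelen and Li \cite{EL26}.

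Let $\sn_K$ be the solution of $y''+Ky=0$ with $y(0)=0$ and $y'(0)=1$. Let $\nu_K(D)$ be the first positive eigenvalue $\lambda$ of
\begin{equation}\label{eq:model}
-(\sn_K J')'=\lambda\sn_K J\ \text{ on }(0,D),\qquad J'(0)=J'(D)=0.
\end{equation}
For $K>0$, a triangle is \emph{birectangular} if two of its sides have length $\pi/(2\sqrt K)$.

\begin{theorem}\label{thm:main}
Let $K\in\RR$ and $D>0$, with $D<\pi/\sqrt K$ if $K>0$. Every nondegenerate geodesic triangle $T\subset\MM_K^2$ of diameter $D$ satisfies
\[
\mu_1(T)\ge\nu_K(D).
\]
Moreover:
\begin{enumerate}
\item Equality holds if and only if $K>0$, $D=\pi/(2\sqrt K)$ and $T$ is birectangular. For this diameter, $\nu_K(D)=6K$.
\item Suppose that $K\le0$, or that $K>0$ and $D\le\pi/(2\sqrt K)$. The isosceles triangle $T_\alpha$ with legs of length $D$ and apex angle $\alpha$ has diameter $D$ for small $\alpha$, and $\mu_1(T_\alpha)\to\nu_K(D)$ as $\alpha\to0$. In particular, $\inf_{\diam T=D}\mu_1(T)=\nu_K(D)$.
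\end{enumerate}
\end{theorem}

In the range of diameters in (2), this is \cite[Theorem 1.1]{SWX26}. The larger spherical triangles need no extra argument, and the bound is sharp for them as well (Remark \ref{rem:large}).

Our proof is a simplification of the one in \cite{SWX26}, not an independent method. From that paper we take the central idea, which is to pair a first eigenfunction with a radial solution centered at a vertex and to play the resulting identity \eqref{eq:green} against Courant's theorem. We also use the same test function for sharpness. Radial comparison functions with a signed normal derivative appeared earlier in Miyamoto's work on hot spots \cite{Miy09}; see also \cite{Roh25,Hat26}.

In \cite{SWX26} the identity is supported by three further arguments, and we need none of them.
\begin{itemize}
\item There the nodal set is described as a finite graph in the closed triangle, using Cheng's theorem \cite{Che76}, and nodal domains are counted by Euler's formula. We use only the fact that two paths in a disk with interlacing endpoints must meet. Nothing has to be known about the structure of the nodal set or the behavior of the eigenfunction at the vertices.
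\item There the radial solutions are controlled by Sturm oscillation and a Wronskian comparison. We use one test function, obtained by continuing a radial solution as a constant.
\item There the distance from a vertex to the opposite side is estimated separately for each sign of $K$, and the main argument is run three times. We use only that this distance is at most $D$. A single application of \eqref{eq:green} then gives the inequality, its strictness and the rigidity.
\end{itemize}
The two replacement devices are classical. Sign changes on the boundary are counted in a similar way for Steklov eigenfunctions in \cite{AM94}, and continuation by a constant goes back at least to Weinberger \cite{Wei56}.

\subsection*{Organization of the paper}
In \S\ref{sec:basic} we fix notation and find a side on which a first eigenfunction keeps its sign. In \S\ref{sec:bound} we prove Theorem \ref{thm:main}.

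\section{Notation and basic facts}\label{sec:basic}

\subsection{Triangles in polar coordinates}
A nondegenerate triangle $T=\triangle ABC$ is the interior of the convex hull of three points that do not lie on one geodesic. When $K>0$, its closure lies in an open hemisphere. By a \emph{side} we mean a side without its endpoints.

In polar coordinates centered at $A$, the metric is $dr^2+\sn_K^2(r)\,d\theta^2$ and
\begin{equation}\label{eq:polar}
T=\{0<\theta<\alpha,\ 0<r<R(\theta)\},\qquad 0<R\le D:=\diam T.
\end{equation}
The function $R$ is smooth on $[0,\alpha]$, because geodesics from $A$ meet $BC$ transversally. Hence
\begin{equation}\label{eq:flux}
\partial_n r=0\ \text{ on }AB\cup AC,\qquad
\partial_n r\,ds=\sn_K(R(\theta))\,d\theta\ \text{ on }BC.
\end{equation}

\subsection{Topology of the nodal domains}
Let $\mu=\mu_1(T)$, and let $u$ be a corresponding real eigenfunction, so that
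\begin{equation}\label{eq:weak}
\int_T\langle\nabla u,\nabla\varphi\rangle=\mu\int_Tu\varphi
\qquad\text{for all }\varphi\in H^1(T).
\end{equation}
Weak solutions of $\Delta v+\mu v=0$ on open subsets of $\MM_K^2$ are real analytic \cite[\S8.6]{Hor90}. In particular, a nonzero solution on a connected open set cannot vanish on a nonempty open subset. By even reflection, $u$ is smooth up to each side.

The first assertion below is a case of Courant's theorem \cite[Ch.~VI, \S6]{CH53}. We include the usual proof.

\begin{lemma}\label{lem:courant}
The subsets $\{u>0\}$ and $\{u<0\}$ of $T$ are connected, and $u$ does not vanish identically on any side.
\end{lemma}

\begin{proof}
Both sets are nonempty, since $\int_Tu=0$. Suppose that $\Omega_1,\Omega_2$ are distinct components of $\{u>0\}$. The functions $u_i=u\mathbf 1_{\Omega_i}$ are locally Lipschitz in $T$ with $\nabla u_i=\mathbf 1_{\Omega_i}\nabla u$ almost everywhere, so they belong to $H^1(T)$. By \eqref{eq:weak}, $\int_T|\nabla u_i|^2=\mu\int_Tu_i^2$. A nonzero combination of $u_1,u_2$ with mean zero therefore minimizes \eqref{eq:rayleigh} and is an eigenfunction. It vanishes on $\{u<0\}$, which is impossible. The same reasoning applies to $-u$.

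If $u=0$ on a side, then, as $\partial_nu=0$ there too, the extension of $u$ by zero across that side is a weak solution. This is again impossible.
\end{proof}

\begin{lemma}\label{lem:side}
There is a side on which $u$ does not change sign.
\end{lemma}

\begin{proof}
Suppose that $u$ takes both signs on every side. Choose one point on each side at which $u>0$. These points divide $\partial T$ into three arcs, and each arc misses a side. Since $u$ is negative somewhere on every side, there are points $N,N'$ on different arcs at which $u<0$. The endpoints $P,P'$ of the arc containing $N$ separate $N$ from $N'$ in $\partial T$.

By Lemma \ref{lem:courant} and continuity up to the sides, $P$ and $P'$ are joined in $\overline T$ by a path on which $u>0$. Likewise $N$ and $N'$ are joined by a path on which $u<0$. As $\overline T$ is a closed topological disk, the Jordan curve theorem forces these paths to meet, a contradiction.
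\end{proof}

\section{The sharp lower bound}\label{sec:bound}

\subsection{The radial model}
For $\lambda>0$, let $J_\lambda$ be the regular solution of
\[
-(\sn_KJ')'=\lambda\sn_KJ,\qquad J(0)=1,\quad J'(0)=0.
\]
It is an even analytic function, defined for all $r$ if $K\le0$ and for $|r|<\pi/\sqrt K$ if $K>0$. In the coordinates \eqref{eq:polar}, $J_\lambda(r)$ is thus a smooth solution of $\Delta V+\lambda V=0$ near $\overline T$. Put
\[
\Var_\rho(f)=\min_{c\in\RR}\int_0^\rho(f-c)^2\sn_K\,dr.
\]
The variational principle for \eqref{eq:model} reads
\begin{equation}\label{eq:modelrayleigh}
\int_0^D(f')^2\sn_K\,dr\ \ge\ \nu_K(D)\Var_D(f)
\qquad\text{for }f\in H^1\bigl((0,D),\sn_K\,dr\bigr),
\end{equation}
with equality for $f=J_{\nu_K(D)}$.

\begin{lemma}\label{lem:radial}
If $\lambda>0$ and $J_\lambda'(\rho)=0$ for some $\rho\in(0,D)$, then $\lambda>\nu_K(D)$.
\end{lemma}

\begin{proof}
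Write $J=J_\lambda$. Integrating the equation over $(0,\rho)$ against $1$ and against $J$ gives
\[
\int_0^\rho J\sn_K\,dr=0,\qquad
\int_0^\rho(J')^2\sn_K\,dr=\lambda\int_0^\rho J^2\sn_K\,dr.
\]
Also $J(\rho)\ne0$, by uniqueness for the ODE. Let $f(r)=J(\min\{r,\rho\})$. For every $c\in\RR$,
\[
\int_0^D(f-c)^2\sn_K\,dr
=\int_0^\rho J^2\sn_K\,dr+c^2\int_0^\rho\sn_K\,dr+(J(\rho)-c)^2\int_\rho^D\sn_K\,dr,
\]
and the last two terms cannot both vanish. Hence
\[
\lambda\Var_D(f)>\lambda\int_0^\rho J^2\sn_K\,dr=\int_0^D(f')^2\sn_K\,dr\ge\nu_K(D)\Var_D(f).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Lower bound and rigidity}
Let $\mu=\mu_1(T)$ and $u$ be as in \S\ref{sec:basic}. If $J_\mu'$ has a zero in $(0,D)$, then $\mu>\nu_K(D)$ by Lemma \ref{lem:radial}. Assume from now on that it has none.

By Lemma \ref{lem:side}, we may label the vertices so that $u$ does not change sign on $BC$. Use the coordinates \eqref{eq:polar} and put $V=J_\mu(r)$. Green's formula for the smooth function $V$ and the $H^1$ function $u$, together with \eqref{eq:weak}, gives
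\[
\int_{\partial T}u\,\partial_nV\,ds=\int_T\langle\nabla u,\nabla V\rangle-\mu\int_TuV=0.
\]
By \eqref{eq:flux}, this says that
\begin{equation}\label{eq:green}
\int_0^\alpha u(R(\theta),\theta)\,J_\mu'(R(\theta))\,\sn_K(R(\theta))\,d\theta=0.
\end{equation}
Since $0<R\le D$, none of the three factors changes sign, so the integrand vanishes on $(0,\alpha)$. By Lemma \ref{lem:courant}, the first factor is nonzero on some interval. On that interval $J_\mu'(R(\theta))=0$, which forces
\[
R(\theta)=D\qquad\text{and}\qquad J_\mu'(D)=0.
\]

The second equality makes $\mu$ a positive eigenvalue of \eqref{eq:model}, so $\mu\ge\nu_K(D)$. The first shows that the circle $\{r=D\}$ shares an arc with the geodesic $BC$, so its geodesic curvature $\sn_K'(D)/\sn_K(D)$ is zero. Therefore $K>0$ and $D=\pi/(2\sqrt K)$, and this circle is the great circle through $B$ and $C$. Thus $AB=AC=D$.

We have shown that $\mu_1(T)\ge\nu_K(D)$ always holds, and that the inequality is strict unless $K>0$, $D=\pi/(2\sqrt K)$ and $T$ is birectangular.

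\subsubsection{Sharpness}
Let $T$ be any triangle of diameter $D$, written as in \eqref{eq:polar}. Put $h=\min R$ and $J=J_{\nu_K(D)}$. Then $T$ lies between the sectors of angle $\alpha$ and radii $h$ and $D$. For $f=J(r)$, the numerator in \eqref{eq:rayleigh} is therefore at most $\alpha\,\nu_K(D)\Var_D(J)$, and the denominator is at least $\alpha\Var_h(J)>0$. Hence
\begin{equation}\label{eq:twosided}
\nu_K(D)\le\mu_1(T)\le\nu_K(D)\,\frac{\Var_D(J)}{\Var_h(J)}.
\end{equation}

If $K>0$ and $AB=AC=D=\pi/(2\sqrt K)$, then $A$ is a pole of $BC$. So $h=D$, and \eqref{eq:twosided} gives $\mu_1(T)=\nu_K(D)$. For this $D$, even reflection in the equator identifies the eigenfunctions of \eqref{eq:model} with the zonal spherical harmonics of even degree $2m$. Their eigenvalues are $2m(2m+1)K$, so $\nu_K(D)=6K$. This proves (1).

For (2), the base of $T_\alpha$ has length at most $\alpha\sn_K(D)$, the length of the circular arc joining its endpoints. Thus all sides have length at most $D$ when $\alpha$ is small. Closed balls of radius $D$ are convex in the stated range. So every point of $T_\alpha$ is within distance $D$ of each vertex, and hence of every other point of $T_\alpha$. This gives $\diam T_\alpha=D$. By the triangle inequality, $D-\alpha\sn_K(D)\le h\le D$. Since $\Var_h(J)$ is continuous in $h$, \eqref{eq:twosided} gives $\mu_1(T_\alpha)\to\nu_K(D)$. \qed

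\begin{remark}[Large spherical triangles]\label{rem:large}
The bound is also sharp when $K>0$ and $\pi/(2\sqrt K)<D<\pi/\sqrt K$. Let $\delta(L,\alpha)$ be the diameter of the isosceles triangle with legs $L$ and apex angle $\alpha$. It is continuous in $L$, is at least $L$, and tends to $L$ as $\alpha\to0$. Given $\varepsilon\in(0,D)$, we thus have $\delta(D-\varepsilon,\alpha)<D\le\delta(D,\alpha)$ for small $\alpha$. Some $L\in(D-\varepsilon,D]$ then gives a triangle of diameter exactly $D$, and for it $h\ge D-\varepsilon-\alpha/\sqrt K$. Let $\alpha$ and $\varepsilon$ tend to zero in \eqref{eq:twosided}.
\end{remark}

\begin{remark}[The plane and the unit sphere]
For $K=0$, $J_\lambda(r)$ is the Bessel function of order zero evaluated at $\sqrt\lambda\,r$. So $\nu_0(D)=j_{1,1}^2/D^2$, and Theorem \ref{thm:main} contains the inequality of \cite{LS10}. For any $K$, Lemma \ref{lem:radial} with $\lambda=\nu_K(\rho)$ shows that $\nu_K$ is strictly decreasing. For $K=1$ this recovers the corollary in \cite{SWX26} that $\mu_1(T)\ge6$ whenever $\diam T\le\pi/2$, with equality exactly in the birectangular case.
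\end{remark}

\end{document}
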